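\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OCAT}{\mathsf{OCA}_T}
\newcommand{\OCAARS}{\mathsf{OCA}_{ARS}}
\newcommand{\MA}{\mathsf{MA}_{\aleph_1}}
\newcommand{\BA}{\mathsf{BA}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}

\begin{document}

\title{Open Colorings, Pressing Down, and Baumgartner's Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03E35, Secondary 03E05, 03E50}
\keywords{Open Coloring Axiom, Baumgartner's Axiom, Martin's Axiom, Entangled sets, Chain conditions}

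\begin{abstract}
We give a short proof of Notaro's theorem that $\MA+\OCAT$ is consistent with the existence of a nonstationarily $2$-entangled sequence of reals, and hence with the failure of both Baumgartner's Axiom and $\OCAARS$. The proof rests on a chain condition for stationary sequences of conditions.
\end{abstract}

\maketitle

\section{Introduction}

By $\OCAT$ we mean the Open Coloring Axiom in the form given to it by Todor\v{c}evi\'{c} \cite{Tod}:\vspace{0.5em}

\begin{center}
\begin{minipage}{\dimexpr\linewidth-5em}
An open graph on a separable metrizable space either is countably chromatic or has an uncountable clique.\vspace{0.5em}
\end{minipage}
\end{center}

This axiom can be forced together with $\MA$ by a ccc iteration over $L$ \cite{Tod,Vel}. Both are consequences of $\mathsf{PFA}$, and so is Baumgartner's Axiom ($\BA$), according to which there is only one $\aleph_1$-dense set of reals up to order-isomorphism \cite{Bau73,Bau84}.

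Abraham and Shelah \cite{AS} showed that $\MA$ does not imply $\BA$. Farah did the same for $\OCAT$, and left open the case of their conjunction \cite[Question~(a)]{Far}. Moore \cite{Moo} later separated $\OCAT$ from the earlier coloring axiom $\OCAARS$ of Abraham, Rubin, and Shelah \cite{ARS}. Recently, Notaro obtained the last two separations in the presence of Martin's Axiom:

\begin{theorem}[Notaro \cite{Not}]\label{thm:intro}
If $\mathsf{ZF}$ is consistent, then so is
\[\mathsf{ZFC}+\MA+\OCAT+\neg\BA+\neg\OCAARS.\]
\end{theorem}

His model also settles a question of Marun, Shelah, and Switzer \cite[Question~4.6]{MSS}:

\begin{corollary}[Notaro \cite{Not}]\label{cor:intro}
If $\mathsf{ZF}$ is consistent, then $\mathsf{ZFC}+\MA$ does not prove that every $\aleph_1$-dense set of reals is reversible or increasing.
\end{corollary}

We give a simpler proof of these results. As in \cite{Not}, we preserve a \emph{nonstationarily $2$-entangled} sequence along a finite support iteration, and the main task is to do so while adding a clique to an open graph. In \cite[Proposition~6]{Not} this is done for arbitrary uncountable families of conditions, by an induction that splits into cases according to the relative heights of the reals involved. Each case has its own oscillation operator, and the ccc is a separate ingredient.

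We consider only families indexed by a stationary set. Pressing down then removes the low part of the conditions, and the remaining part can be treated in one piece, with no cases and no oscillations. The outcome is a chain condition that gives the ccc and the preservation of the sequence at once, and that iterates just as the ccc does. We also dispense with the stages of the iteration that destroy unwanted ccc posets, since $\OCAT$ itself shows that the final model has no such posets.

Several ideas are borrowed. The clique poset is Todor\v{c}evi\'{c}'s \cite[Theorem~4.4]{Tod}, and we position its points relative to the entangled sequence essentially as Notaro does, following Moore \cite{Moo}. Claim~\ref{claim:dup} is the duplication argument of \cite{ARS}. The device of ordering two points on a vertical line occurs within Case~1 of Notaro's induction; here it is used once, for whole tuples. The graph in Proposition~\ref{prop:ccc} is the one from \cite[Proposition~7]{Not}, which adapts the explicit contradiction method of \cite{AS}. For earlier chain conditions indexed by stationary sets, and their iteration, see, e.g., \cite{ASgaps,Aok}.

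Section~\ref{sec:prel} collects the definitions and some standard facts. In Section~\ref{sec:main} we introduce the chain condition, verify it for the clique poset, and carry out the iteration. No result of \cite{Not} is assumed.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and Terminology}
We refer to \cite{Jech} for basic facts on forcing and on $L$. All posets have a largest element. For points of $\mathbb{R}^2$, we write
\[(x,y)\nearrow(x',y')\iff x<x'\text{ and }y<y'.\]
A graph $K\subseteq[S]^2$ is \emph{open} if $\{(a,b)\mid\{a,b\}\in K\}$ is an open subset of $S^2$. It is \emph{countably chromatic} if $S$ is a countable union of independent sets.

A nonempty set $A\subseteq\mathbb{R}$ is \emph{$\aleph_1$-dense} if it has no endpoints and $|A\cap(a,b)|=\aleph_1$ for all $a<b$ in $A$. It is \emph{reversible} if it is order-isomorphic to $A^*=\{-a\mid a\in A\}$. An uncountable $A\subseteq\mathbb{R}$ is \emph{increasing} if, for all $n\ge1$, each uncountable family of pairwise disjoint $n$-tuples from $A$ has members $s,t$ with $s(i)<t(i)$ for all $i<n$.

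\subsection{Open Colorings}\label{sec:open}
The axiom $\OCAARS$ says that whenever the unordered pairs from a separable metrizable space of size $\aleph_1$ are colored continuously with finitely many colors, the space is a countable union of homogeneous sets.

A folklore coding reduces $\OCAT$ to the induced subgraphs of a single graph, familiar from the theory of gaps. Let $\Omega=3^\omega$, and for $x,y\in\Omega$ let
\[x\sim y\iff\{x(k),y(k)\}=\{0,1\}\text{ for some }k<\omega.\]
Graph-theoretic terms applied to subsets of $\Omega$ refer to $\sim$. For $u,v\in\Omega^n$, we write $u\sim v$ if $u(i)\sim v(i)$ for all $i<n$. This relation is open and symmetric, and it holds vacuously when $n=0$.

For each $c\in2^\omega$, the set $I_c=\{x\in\Omega\mid\forall k\ x(k)\in\{c(k),2\}\}$ is independent. Conversely, an independent set $A$ is contained in $I_c$, where $c(k)=1$ if and only if $x(k)=1$ for some $x\in A$. So a subset of $\Omega$ is countably chromatic exactly when countably many sets $I_c$ cover it.

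\begin{lemma}\label{lemma:universal}
If every subset of $\Omega$ is countably chromatic or contains an uncountable clique, then $\OCAT$ holds.
\end{lemma}
\begin{proof}
Given an open graph $K$ on a separable metrizable space $S$, write $\{(a,b)\mid\{a,b\}\in K\}$ as $\bigcup_{k<\omega}U_k\times V_k$. Note that $U_k\cap V_k=\emptyset$. Define $\varphi:S\to\Omega$ by letting $\varphi(a)(k)$ be $0$ if $a\in U_k$, $1$ if $a\in V_k$, and $2$ otherwise. Then $\{a,b\}\in K$ if and only if $\varphi(a)\sim\varphi(b)$. Hence colorings of $\varphi[S]$ pull back to $S$, and cliques in $\varphi[S]$ lift to $S$.
\end{proof}

\subsection{Stationary Sets}
Recall that if $\PP$ is ccc and $\dot C$ is forced to be a club in a regular uncountable cardinal, then some ground model club is forced to be contained in $\dot C$. In particular, $\PP$ preserves stationary sets. We need three more standard facts.

\begin{lemma}\label{lemma:stat}
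Let $X\subseteq\omega_1$ be stationary.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\PP$ is ccc and $p_\xi\in\PP$ for $\xi\in X$, then some condition forces that $\{\xi\in X\mid p_\xi\in\dot G\}$ is stationary, where $\dot G$ names the generic filter.
\item If $b_\xi$ is a finite set for $\xi\in X$, then $\langle b_\xi\mid\xi\in X'\rangle$ is a $\Delta$-system for some stationary $X'\subseteq X$.
\item If $u_\xi,v_\xi\in\Omega^n$ and $u_\xi\sim v_\xi$ for $\xi\in X$, then there is a stationary $X'\subseteq X$ such that $u_\xi\sim v_\eta$ for all $\xi,\eta\in X'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise, the set is forced to miss some ground model club $C$. Any $p_\xi$ with $\xi\in X\cap C$ forces the opposite.

(b) We may assume that $b_\xi\subseteq\omega_1$. Press down to make $b_\xi\cap\xi$ constant, and intersect with the club of all $\eta$ such that $b_\xi\subseteq\eta$ for every $\xi\in X\cap\eta$.

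(c) The relation $\sim$ is a countable union of open rectangles, and one of them contains $(u_\xi,v_\xi)$ for stationarily many $\xi$.
\end{proof}

\section{Main result}\label{sec:main}

Throughout this section, $\vec E=\langle e_\xi\mid\xi<\omega_1\rangle$ is a one-to-one sequence of reals and $E$ is its range.

\begin{definition}[{\cite[Definition~3]{Not}}]\label{def:ns}
We call $\vec E$ \emph{nonstationarily $2$-entangled} if $E$ is $\aleph_1$-dense and $\{\xi\mid e_\xi\in\mathrm{dom}(f)\}$ is nonstationary whenever $f$ is a strictly monotone partial map from $E$ to $E$ with no fixed point.
\end{definition}

The following consequences were observed in \cite{Not}.

\begin{lemma}\label{lemma:cons}
Let $\vec E$ be nonstationarily $2$-entangled. Then $E$ is not reversible, and $\BA$ and $\OCAARS$ are false. If $\OCAT$ holds, then $E$ is not increasing.
\end{lemma}
\begin{proof}
If $h:E\to E^*$ were an isomorphism, then $-h:E\to E$ would be strictly decreasing. Deleting its fixed point, if it has one, we would contradict Definition~\ref{def:ns}. So $E$ is not reversible, and $\BA$ fails.

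Let $W=\{(e_\xi,e_{\xi+1})\mid\xi<\omega_1\text{ limit}\}$, and color each pair of points of $W$ by the sign of the slope of the line through them. This coloring is continuous. A homogeneous set is the graph of a strictly monotone map with no fixed point, so countably many such sets cannot cover $W$. Thus $\OCAARS$ fails. For the same reason, the open graph of pairs with negative slope is not countably chromatic. Under $\OCAT$ it has an uncountable clique, which shows that $E$ is not increasing.
\end{proof}

Theorem~\ref{thm:intro} and Corollary~\ref{cor:intro} are therefore reduced to the following statement.

\begin{theorem}[{\cite[Theorem~5]{Not}}]\label{thm:main}
If $\mathsf{ZF}$ is consistent, then so is $\mathsf{ZFC}+\MA+\OCAT$ together with the existence of a nonstationarily $2$-entangled sequence.
\end{theorem}

For $\xi<\omega_1$, let
\[T_\xi=\{(e_\xi,\pm e_\eta)\mid\xi<\eta<\omega_1\},\]
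and let $T=\bigcup_{\xi<\omega_1}T_\xi$. A \emph{selector} is a sequence $\langle z_\xi\mid\xi\in X\rangle$ such that $X\subseteq\omega_1$ is stationary and $z_\xi\in T_\xi$ for all $\xi\in X$. The property of $\vec E$ that we preserve is:
\begin{equation}\label{star}
\text{every selector has two terms with }z_\xi\nearrow z_\eta.\tag{$*$}
\end{equation}

\begin{lemma}\label{lemma:star}
If $E$ is $\aleph_1$-dense and \eqref{star} holds, then $\vec E$ is nonstationarily $2$-entangled. Under $\CH$, some $\vec E$ satisfies these two hypotheses.
\end{lemma}
\begin{proof}
Suppose that $f$ is a counterexample to Definition~\ref{def:ns}, and write $f(e_\xi)=e_{\pi(\xi)}$. As $\pi$ is injective and has no fixed point, the pressing down lemma shows that $X=\{\xi\mid\pi(\xi)>\xi\}$ is stationary. For $\xi\in X$, put $z_\xi=(e_\xi,f(e_\xi))$ if $f$ is decreasing, and $z_\xi=(e_\xi,-f(e_\xi))$ if $f$ is increasing. This selector violates \eqref{star}.

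The second assertion is a diagonalization in the style of Dushnik and Miller \cite{DM}. There are only continuum many monotone functions $\mathbb{R}\to[-\infty,\infty]$, so we can list them as $\langle g_\gamma\mid\gamma<\omega_1\rangle$. Recursively choose
\[e_\eta\notin\{e_\xi\mid\xi<\eta\}\cup\{\pm g_\gamma(e_\xi)\mid\gamma,\xi<\eta\},\]
visiting each rational interval uncountably often. Suppose that a selector $\langle(e_\xi,a_\xi)\mid\xi\in X\rangle$ violates \eqref{star}. Then the monotone function $x\mapsto\sup\{a_\xi\mid\xi\in X,\ e_\xi\ge x\}$, say $g_\gamma$, sends $e_\xi$ to $a_\xi$ for all $\xi\in X$. Take $\xi\in X$ above $\gamma$. Then $g_\gamma(e_\xi)=\pm e_\eta$ for some $\eta>\xi$, contrary to the choice of $e_\eta$.
\end{proof}

\begin{definition}
A poset $\PP$ is \emph{$\vec E$-cc} if, for every selector $\langle z_\xi\mid\xi\in X\rangle$ and every sequence $\langle p_\xi\mid\xi\in X\rangle$ in $\PP$, there are $\xi,\eta\in X$ such that $z_\xi\nearrow z_\eta$ and $p_\xi,p_\eta$ are compatible.
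\end{definition}

Thus \eqref{star} says that the trivial poset is $\vec E$-cc. The next proposition is the core of the proof.

\begin{proposition}\label{prop:clique}
Assume $\CH$ and \eqref{star}. If $S\subseteq\Omega$ is not countably chromatic, then some $\vec E$-cc poset of size at most $\aleph_1$ forces that $S$ contains an uncountable clique.
\end{proposition}
\begin{proof}
List $H(\aleph_1)$ as $\langle h_\alpha\mid\alpha<\omega_1\rangle$. Recursively choose countable $N_\alpha\prec H(\aleph_2)$ and $x_\alpha\in S$, for $\alpha<\omega_1$, so that
\begin{enumerate}
\item $\vec E,\alpha,h_\alpha\in N_\alpha$, and $N_\beta\cup\{x_\beta\}\subseteq N_\alpha$ for all $\beta<\alpha$;
\item $x_\alpha$ lies in no independent subset of $\Omega$ that belongs to $N_\alpha$.
\end{enumerate}
This is possible because countably many independent sets do not cover $S$. Since singletons are independent, the $x_\alpha$ are distinct.

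\begin{claim}\label{claim:dup}
Let $\xi\le\alpha_0<\dots<\alpha_{n-1}<\omega_1$. If $A\in N_\xi$ is a subset of $\Omega^n$ containing $(x_{\alpha_0},\dots,x_{\alpha_{n-1}})$, then $u\sim v$ for some $u,v\in A$.
\end{claim}
\begin{proof}
The case $n=0$ is trivial. To pass from $n$ to $n+1$, write $A_t=\{x\mid t^\frown x\in A\}$ for $t\in\Omega^n$, and let $s=(x_{\alpha_0},\dots,x_{\alpha_{n-1}})$. Since $x_{\alpha_n}\in A_s\in N_{\alpha_n}$, the set $A_s$ is not independent. So, for some $k<\omega$, the tuple $s$ belongs to
\[B=\{t\in\Omega^n\mid\exists x,y\in A_t\ (x(k)=0\text{ and }y(k)=1)\}.\]
As $B\in N_\xi$, the induction hypothesis gives $t\sim t'$ in $B$. Choose $x\in A_t$ with $x(k)=0$ and $y\in A_{t'}$ with $y(k)=1$. Then $u=t^\frown x$ and $v={t'}^\frown y$ are as required.
\end{proof}

Let $\QQ$ consist of the finite $p\subseteq\omega_1$ such that $\{x_\alpha\mid\alpha\in p\}$ is a clique, ordered by $\supseteq$. We show that $\QQ$ is $\vec E$-cc. Fix a selector $\langle z_\xi\mid\xi\in X\rangle$ and conditions $\langle p_\xi\mid\xi\in X\rangle$.

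By pressing down, we may assume that $p_\xi\cap\xi$ and $n=|p_\xi\setminus\xi|$ do not depend on $\xi$. Let $s_\xi\in\Omega^n$ list the points $x_\alpha$ with $\alpha\in p_\xi\setminus\xi$, in the order of their indices. By finitely many applications of Lemma~\ref{lemma:stat}(c), we may also assume that $s_\xi(i)\sim s_\eta(j)$ for all $\xi,\eta\in X$ and $i\ne j$. Then $p_\xi\cup p_\eta$ is a condition whenever $s_\xi\sim s_\eta$. So we need two points $(z,u)$ and $(z',v)$ of $Z=\{(z_\xi,s_\xi)\mid\xi\in X\}$ such that
\begin{equation}\label{goal}
z\nearrow z'\quad\text{and}\quad u\sim v.\tag{$\dagger$}
\end{equation}
Because \eqref{goal} is an open relation, it is enough to find two such points in the closure $F$ of $Z$ in the space $T\times\Omega^n$.

Some $N_\gamma$ has a countable dense subset of $Z$ as an element, and then $F\in N_\gamma$. Remove from $X$ the ordinals below $\gamma$. For each $\xi\in X$, the set
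\[\{u\in\Omega^n\mid(w,u)\in F\text{ for some }w\in T_\xi\}\]
belongs to $N_\xi$ and contains $s_\xi$. By Claim~\ref{claim:dup}, there are
\[(w_\xi,u_\xi),\,(w'_\xi,v_\xi)\in F\quad\text{with}\quad w_\xi,w'_\xi\in T_\xi\quad\text{and}\quad u_\xi\sim v_\xi.\]
The points $w_\xi$ and $w'_\xi$ lie on the same vertical line. Since $\sim$ is symmetric, we can name the two pairs so that $w'_\xi$ is equal to or above $w_\xi$. By Lemma~\ref{lemma:stat}(c), we may assume that $u_\xi\sim v_\eta$ for all $\xi,\eta\in X$.

Now apply \eqref{star} to the selector $\langle w_\xi\mid\xi\in X\rangle$ to get $\xi,\eta\in X$ with $w_\xi\nearrow w_\eta$. Then also $w_\xi\nearrow w'_\eta$, so the points $(w_\xi,u_\xi)$ and $(w'_\eta,v_\eta)$ of $F$ satisfy \eqref{goal}. Hence $\QQ$ is $\vec E$-cc.

In particular, $\QQ$ is ccc, as one sees by using any selector with $X=\omega_1$. By Lemma~\ref{lemma:stat}(a), applied to the conditions $\{\xi\}$, some $q\in\QQ$ forces the clique $\{x_\xi\mid\{\xi\}\in\dot G\}$ to be uncountable. The restriction of $\QQ$ below $q$ is the desired poset.
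\end{proof}

The usual proof that finite support iterations preserve the ccc also works for our chain condition.

\begin{lemma}\label{lemma:iter}
Assume \eqref{star}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $\vec E$-cc poset is ccc and forces \eqref{star}.
\item A finite support iteration whose iterands are forced to be $\vec E$-cc is $\vec E$-cc.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The ccc follows as above. Suppose that $p$ forces $\langle\dot z_\xi\mid\xi\in\dot X\rangle$ to be a selector. Let $X$ be the set of $\xi$ for which there are $p_\xi\le p$ and $z_\xi\in T_\xi$ such that $p_\xi$ forces $\xi\in\dot X$ and $\dot z_\xi=z_\xi$. Since $p\Vdash\dot X\subseteq X$, the set $X$ is stationary. Take $\xi,\eta\in X$ with $z_\xi\nearrow z_\eta$ and $p_\xi,p_\eta$ compatible. A common extension of these conditions forces $\xi,\eta\in\dot X$ and $\dot z_\xi\nearrow\dot z_\eta$.

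(b) We show by induction that each stage $\PP_\alpha$ is $\vec E$-cc. The case $\alpha=0$ is \eqref{star}. Fix a selector $\langle z_\xi\mid\xi\in X\rangle$.

For the successor step, let $(p_\xi,\dot q_\xi)\in\PP_\alpha*\dot\QQ_\alpha$ for $\xi\in X$. By Lemma~\ref{lemma:stat}(a), we can pass to an extension $V[G]$ by $\PP_\alpha$ in which $X'=\{\xi\in X\mid p_\xi\in G\}$ is stationary. There $\QQ_\alpha$ is $\vec E$-cc, so we find $\xi,\eta\in X'$ with $z_\xi\nearrow z_\eta$ and $q_\xi,q_\eta$ compatible. Some condition in $G$ below $p_\xi$ and $p_\eta$ forces this compatibility. Hence $(p_\xi,\dot q_\xi)$ and $(p_\eta,\dot q_\eta)$ are compatible.

If $\alpha$ is a limit and $p_\xi\in\PP_\alpha$ for $\xi\in X$, then by Lemma~\ref{lemma:stat}(b) we may assume that the supports form a $\Delta$-system. Its root is contained in some $\beta<\alpha$. Take $\xi,\eta\in X$ such that $z_\xi\nearrow z_\eta$ and $p_\xi{\upharpoonright}\beta$, $p_\eta{\upharpoonright}\beta$ are compatible. The supports of $p_\xi$ and $p_\eta$ are disjoint outside $\beta$, so $p_\xi$ and $p_\eta$ are compatible.
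\end{proof}

Finally, we show that nothing is lost, as far as $\MA$ is concerned, by forcing only with $\vec E$-cc posets.

\begin{proposition}\label{prop:ccc}
Assume $\OCAT$ and \eqref{star}. Then every ccc poset is $\vec E$-cc.
\end{proposition}
\begin{proof}
Fix a selector $\langle z_\xi\mid\xi\in X\rangle$ and conditions $\langle p_\xi\mid\xi\in X\rangle$. Join $z_\xi$ and $z_\eta$ when $z_\xi\nearrow z_\eta$ or $z_\eta\nearrow z_\xi$. This graph is open. By \eqref{star}, its independent sets are indexed by nonstationary sets, so it is not countably chromatic. It therefore has an uncountable clique, and by the ccc two of the corresponding conditions are compatible.
\end{proof}

What remains is the standard iteration for $\MA+\OCAT$ \cite{Tod,Vel}, restricted to $\vec E$-cc posets. We include the bookkeeping for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $V=L$. By Lemma~\ref{lemma:star}, fix $\vec E$ with $\aleph_1$-dense range satisfying \eqref{star}. Since $H(\aleph_2)=L_{\omega_2}$ and $\diamondsuit$ holds on $\{\alpha<\omega_2\mid\mathrm{cof}(\alpha)=\omega_1\}$, there is a sequence $\langle D_\alpha\mid\alpha<\omega_2\rangle$ such that every $D\subseteq L_{\omega_2}$ satisfies $D\cap L_\alpha=D_\alpha$ for stationarily many $\alpha$ of cofinality $\omega_1$.

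We build a finite support iteration $\langle\PP_\alpha,\dot\QQ_\alpha\mid\alpha<\omega_2\rangle$, with limit $\PP_{\omega_2}$, in which each iterand is forced to be an $\vec E$-cc partial order on a subset of $\omega_1$. Conditions are finite partial functions whose values are nice names for countable ordinals. Write $V_\alpha$ for the extension by $\PP_\alpha$. By Lemma~\ref{lemma:iter}, $\PP_\alpha$ is ccc and \eqref{star} holds in $V_\alpha$, for all $\alpha\le\omega_2$. Counting nice names, we see that $\PP_\alpha\in H(\aleph_2)$ and $V_\alpha\vDash\CH$ for all $\alpha<\omega_2$.

Suppose that $\PP_\alpha$ has been defined. If $D_\alpha$ is a $\PP_\alpha$-name, let $B$ be its value, and define $\QQ_\alpha$ in $V_\alpha$ as follows:
\begin{enumerate}[label=(\roman*)]
\item if $B\subseteq\Omega$ is not countably chromatic, then $\QQ_\alpha$ is a copy of the poset given by Proposition~\ref{prop:clique} for $B$;
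\item if $B$ is an $\vec E$-cc partial order on a subset of $\omega_1$, then $\QQ_\alpha=B$.
\end{enumerate}
In all other cases, $\QQ_\alpha$ is trivial.

Let $G\subseteq\PP_{\omega_2}$ be generic. In $V[G]$, the set $E$ is still $\aleph_1$-dense and \eqref{star} holds, so $\vec E$ is nonstationarily $2$-entangled by Lemma~\ref{lemma:star}.

Any $A\in V[G]$ that is a subset of $\Omega$ or of $\omega_1\times\omega_1$ has a name $\dot A\subseteq L_{\omega_2}$; fix one. A condition in $L_\alpha$ has its domain contained in $\alpha$, so $\dot A\cap L_\alpha$ is a $\PP_\alpha$-name. Its values $A_\alpha\in V_\alpha$ increase with $\alpha$ and have union $A$. Say that $A$ is \emph{guessed at $\alpha$} if $\mathrm{cof}(\alpha)=\omega_1$ and $D_\alpha=\dot A\cap L_\alpha$. The set of such $\alpha$ is stationary in $V$, and hence in $V[G]$.

To verify $\OCAT$, let $S\subseteq\Omega$ be a set in $V[G]$ that is not countably chromatic. For $\beta<\omega_2$, the model $V_\beta$ has only $\aleph_1$ sequences $\langle c_m\mid m<\omega\rangle$ of elements of $2^\omega$, and for each of them $S\not\subseteq\bigcup_mI_{c_m}$. So there is $h(\beta)<\omega_2$ such that $S_{h(\beta)}\not\subseteq\bigcup_mI_{c_m}$ for all these sequences. Choose $\alpha$, closed under $h$, at which $S$ is guessed. Since $\mathrm{cof}(\alpha)=\omega_1$, every real of $V_\alpha$ lies in some $V_\beta$ with $\beta<\alpha$. It follows that $S_\alpha$ is not countably chromatic in $V_\alpha$ (see Section~\ref{sec:open}). By (i), $\QQ_\alpha$ adds an uncountable clique in $S_\alpha\subseteq S$. Thus $\OCAT$ holds in $V[G]$, by Lemma~\ref{lemma:universal}.

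To verify $\MA$, it suffices to consider, in $V[G]$, a ccc partial order $R$ on a subset of $\omega_1$ and a family of $\aleph_1$ dense sets. Choose $\alpha$ at which $R$ is guessed, so large that $R_\alpha=R$ and the dense sets lie in $V_\alpha$. By Proposition~\ref{prop:ccc}, $R$ is $\vec E$-cc in $V[G]$. As $V[G]$ is a ccc extension of $V_\alpha$, every selector in $V_\alpha$ remains a selector in $V[G]$, so $R$ is also $\vec E$-cc in $V_\alpha$. By (ii), $\QQ_\alpha=R$, and the filter added at stage $\alpha$ meets all the given dense sets.
\end{proof}

\end{document}
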